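\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}

\title{Colored noise in Berry--Robnik spectra:\\ exact power spectrum and $1/f^{\alpha}$ laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power spectrum $S(f)$ of the $\delta_n$ statistic is known exactly for Poisson and random matrix spectra. For mixed systems the available formulas rest on a heuristic replacement of $f^2S(f)$ by the spectral form factor. We compute $S(f)$ for the Berry--Robnik ensembles, made of a Poisson sequence of weight $\mu_R$ and finitely or infinitely many independent GOE or GUE sequences. We prove that the form factor formula holds at each low frequency with relative error $O(f\ln(1/f))$, uniformly in all the weights, and that this error is sharp. Robnik's semiclassical prediction follows, together with a logarithmic correction that the form factor misses. A true $1/f^\alpha$ law with $1<\alpha<2$ holds if and only if $\mu_R=0$ and the number of chaotic components of weight above $x$ grows like $x^{1-\alpha}$. In these ensembles the asymptotic exponent therefore measures the fragmentation of the chaotic region, and not its volume.
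\end{abstract}

\noindent{\bf Keywords:} Quantum chaos; Mixed systems; Random matrices

\noindent{\bf PACS numbers:} 05.45.Mt; 05.40.-a
\bigskip

Energy levels carry the imprint of the classical motion: generic integrable systems show Poisson statistics, and chaotic ones the statistics of random matrices \cite{mehta}. Rela\~no {\it et al.} \cite{relano} expressed this dichotomy through the statistic $\delta_n$, whose power spectrum behaves as $1/f^2$ in the first case and as $1/f$ in the second. Between the two limits, numerical studies found laws $1/f^\alpha$ with $1<\alpha<2$ \cite{gomez,santhanam}. Reviewing them, Salasnich \cite{sal} asked how such laws arise, whether $\alpha$ measures chaoticity, and whether Robnik's prediction takes over in the semiclassical limit. Here we answer these questions for the Berry--Robnik ensembles \cite{br}, that is, for the level statistics prescribed by the principle of uniform semiclassical condensation (PUSC).

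Let the unfolded levels form a stationary point process of unit density, and let $N(L)$ be the number of levels in $(0,L]$. Starting from a typical level (Palm distribution), the spacings $s_i$ are a stationary sequence of mean one. We set
$$
\delta_n=\sum_{i=1}^n(s_i-\bar s),\qquad
S(k)=\frac1M\Big|\sum_{n=1}^M\delta_n e^{-2\pi ikn/M}\Big|^2,
$$
where $\bar s$ is the mean of $s_1,\dots,s_M$. The other common choice, $\bar s=1$, is treated after Theorem 1 is proved. Throughout,
$$
f=2\pi\tau,\qquad z=e^{if}.
$$
Let $\Gamma$ be the spectral measure of the spacings, defined by
$\av{s_0s_n}-1=\int_{-1/2}^{1/2}e^{2\pi int}\,\Gamma(dt)$.
Since $\delta_M=0$, summation by parts gives, for $\tau=k/M$ and $0<k<M$,
\begin{equation}\label{fejer}
4\sin^2(f/2)\av{S(k)}=\int F_M(t-\tau)\,\Gamma(dt),\qquad
F_M(t)=\frac{\sin^2\pi Mt}{M\sin^2\pi t}.
\end{equation}
Wherever $\Gamma$ has a continuous density $G$, the limit of $\av{S(k)}$ as $M\to\infty$ and $k/M\to\tau$ is therefore
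$$
S_\infty(f)=\frac{G(\tau)}{4\sin^2(f/2)}.
$$

Faleiro {\it et al.} \cite{faleiro} and Robnik \cite{robnik} approximated $f^2S$ at low frequency by the spectral form factor. On this basis Robnik predicted $\av{S(k)}\propto(M/k)^2(\mu_R+k/M)$ for a mixed system, and Molina {\it et al.} \cite{molina} treated mixed symmetries. Riser, Osipov and Kanzieper \cite{rok} showed that the replacement is not exact, because $S$ involves correlation functions of all orders. Exact results have since been obtained for uncorrelated levels \cite{rk1}, for the unitary class \cite{rok,rk2,rtk}, and for the orthogonal and symplectic classes \cite{fw}. All of them concern a single pure sequence. For intermediate exponents, tunneling \cite{tunnel} and the decay of the classical return probability \cite{pachon} have been proposed as mechanisms, on numerical or heuristic grounds. We know of no earlier proof of Robnik's formula, or of a $1/f^\alpha$ law for a mixed spectrum.

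A {\it Berry--Robnik ensemble} is the union of independent stationary processes. One is Poisson, with density $\mu_R\ge0$. The others, labelled by $j\geq1$, are bulk GOE ($\beta_j=1$) or GUE ($\beta_j=2$) sequences with densities $\mu_j>0$. They may be infinite in number, and $\mu_R+\mu_C=1$, where $\mu_C=\sum_j\mu_j$. The form factor of the ensemble is
$$
K(\tau)=\mu_R+K_C(\tau),\qquad K_C(\tau)=\sum_j\mu_jK_{\beta_j}(\tau/\mu_j).
$$
Here \cite{mehta} $K_2(x)=\min(x,1)$, while $K_1(x)=2x-x\ln(1+2x)$ for $x\le1$ and $K_1(x)=2-x\ln\frac{2x+1}{2x-1}$ for $x\ge1$. In terms of the two-level cluster function $Y_\beta$,
\begin{equation}\label{KY}
K_\beta(x)=2\int_0^\infty(1-\cos2\pi xL)\,Y_\beta(L)\,dL .
\end{equation}
Both $K_\beta$ are nondecreasing, concave and comparable to $\min(x,1)$. Hence, for $0<\tau\le1$ and $t>0$,
\begin{equation}\label{Kprop}
K_C(\tau)\asymp\sum_j\min(\mu_j,\tau)\ge\mu_C\tau,\qquad
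|K(t)-K(\tau)|\le K(\tau)\frac{|t-\tau|}{\tau},
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants.

We also need the generating function $\Phi_\beta(L)=\av{z^{N(L)}}$ of a pure sequence of unit density. Let $\cK$ be the operator on $(-L/2,L/2)$ with kernel $\sin\pi(x-y)/\pi(x-y)$. Let $D_\pm$ be the determinants of $1-\gamma\cK$ on even and odd functions, and $D=D_+D_-$. It is known \cite{mehta,fw} that
\begin{equation}\label{dets}
\Phi_2=D\ \text{ at }\gamma=1-z,\qquad
\Phi_1=\frac{D_++zD_-}{1+z}\ \text{ at }\gamma=1-z^2 .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it There are absolute constants $\tau_0,C>0$ such that, for every Berry--Robnik ensemble, $\Gamma$ has on $0<\tau\le\tau_0$ the continuous density
\begin{equation}\label{exact}
G(\tau)=2\Re\int_0^\infty e^{\mu_R(z-1)L}\prod_j\Phi_{\beta_j}(\mu_jL)\,dL ,
\end{equation}
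and
\begin{equation}\label{main}
|G(\tau)-K(\tau)|\le C\,\tau\ln(1/\tau)\,K_C(\tau).
\end{equation}
If $\mu_R>0$, formula \eqref{exact} holds for all $0<\tau\le1/2$. For $1\le k\le\tau_0M/2$, again with an absolute constant,
\begin{equation}\label{finite}
\av{S(k)}=\frac{K(k/M)}{4\sin^2(\pi k/M)}
\Big[1+O\Big(\frac kM\ln\frac Mk+\frac{\ln M}{k}\Big)\Big].
\end{equation}}

\noindent{\bf Theorem 2.} {\it Fix an ensemble with finitely many chaotic components, and let $\kappa=\sum_j1/(\pi^2\beta_j)$. As $f\to0$,
\begin{equation}\label{log}
G(\tau)=K(\tau)-\mu_R\kappa f^2\ln\frac1f+O(f^2),
\end{equation}
and consequently
$$
S_\infty(f)=\frac{\mu_R}{f^2}+\frac{\pi\kappa}{f}-\mu_R\kappa\ln\frac1f+O(1).
$$}

For one GUE component the first two terms are Robnik's formula, up to the overall factor $1/4\pi^2$. The logarithm is present only when regular and chaotic levels coexist. It shows that \eqref{main} cannot be improved.

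\medskip\noindent{\bf Theorem 3.} {\it Let $J(x)$ be the number of $j$ with $\mu_j>x$, and let $1<\alpha<2$. All limits are for $f\to0$ and $x\to0$.

(a) $S_\infty(f)\asymp f^{-\alpha}$ if and only if $\mu_R=0$ and $J(x)\asymp x^{1-\alpha}$.

(b) If $\mu_R=0$, all $\beta_j=\beta$, and $J(x)\sim\nu x^{1-\alpha}$ with $\nu>0$, then
$$
S_\infty(f)\sim\frac{\nu A_\beta\,(2\pi)^{\alpha-2}}{f^\alpha},\qquad
A_\beta=(\alpha-1)\int_0^\infty K_\beta(x)\,x^{\alpha-3}dx .
$$
In particular $A_2=1/(2-\alpha)$.

(c) If $\mu_R>0$, then $S_\infty(f)\sim\mu_R/f^2$. If $\mu_R=0$, then
$$
\limsup_{f\to0}\frac{\ln S_\infty(f)}{\ln(1/f)}=1+\inf\Big\{t>0:\sum_j\mu_j^{\,t}<\infty\Big\}.
$$}

Formula \eqref{exact} extends the representation found in \cite{rk2,fw} for pure ensembles. The main work lies in \eqref{main}, since the integral oscillates and the weights may occupy all scales. We shall write $G$ as the probability density of a sum of independent random variables, one for each component. The form factor will appear as the contribution of the event that a single summand is large.

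\medskip
Let us begin with one chaotic sequence. Put
$$
\varphi(L)=e^{-ifL}\Phi_\beta(L),\qquad a=\frac{f^2}{\pi^2\beta}=\frac{4\tau^2}{\beta},
$$
and let primes denote $d/dL$. The leading behavior $\varphi\propto L^{-a}$ is classical (see \cite{bw} for $\beta=2$). We need two derivatives, uniformly in $\tau$, and so we give a proof.

\medskip\noindent{\bf Lemma 1.} {\it For complex $\tau$ in a small disc around $0$, $\ln\varphi$ is analytic in $\tau$. It is $O(\tau^2)$ on $0\le L\le1$, together with its first two derivatives. Uniformly for $L\ge1$,
\begin{align*}
(\ln\varphi)'&=-\frac aL+O(\tau^2L^{-7/4}),\\
(\ln\varphi)''&=\frac a{L^2}+\tau^2\sum_\pm b_\pm(\tau)\,e^{\pm2\pi iL}L^{-2\mp4\tau}+O(\tau^2L^{-11/4}),
\end{align*}
where the $b_\pm$ are analytic, and vanish for $\beta=1$.}

\medskip\noindent{\it Proof.} The statement on $[0,1]$ follows from joint analyticity in $(L,\tau)$ and from $\av{N(L)}=L$.

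Since $0\le\cK\le1$, the kernel $\cR$ of $\gamma\cK(1-\gamma\cK)^{-1}$ exists for all $L$ and is analytic in $|\gamma|<1$. Put $P=\cR(L/2,L/2)$ and $B=\cR(L/2,-L/2)$, and let $r_\xi$ be the value of $(1-\gamma\cK)^{-1}e^{i\xi x}$ at $x=L/2$. We use the standard resolvent identities \cite{tw}
\begin{gather*}
(\ln D_\pm)'=-\tfrac12(P\pm B),\qquad P'=B^2,\qquad
LB=\frac{\gamma}{2\pi i}(r_\pi^2-r_{-\pi}^2),\\
r_\xi'=\tfrac{i\xi}2r_\xi+Br_{-\xi},\qquad
\big(1,(1-\gamma\cK)^{-1}1\big)'=r_0^2 ,
\end{gather*}
where $(\cdot,\cdot)$ is the scalar product on the interval. The last two come from differentiating with respect to the endpoints and using translation invariance.

Let $U,V,I$ be $\gamma/2\pi i$ times $r_\pi^2$, $r_{-\pi}^2$, $r_\pi r_{-\pi}$, respectively, and let $h=LB=U-V$. Then
\begin{gather*}
U'=i\pi U+2BI,\qquad V'=-i\pi V+2BI,\qquad I'=B(U+V),\\
UV=I^2,\qquad h'=i\pi(U+V),\qquad 2\pi iI=P+LB^2 .
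\end{gather*}
The last relation holds because both sides have the same derivative and equal $\gamma$ at $L=0$. The functions $u=e^{-i\pi L}U$ and $v=e^{i\pi L}V$ satisfy
\begin{equation}\label{uv}
u'=\frac{2I}L(u-e^{-2\pi iL}v),\qquad v'=\frac{2I}L(e^{2\pi iL}u-v).
\end{equation}

Fix a small $\eta>0$. We write $L^{n+}$ for $L^{n+c\eta}$ with a numerical constant $c$, and take $\eta$ so small that $c\eta<1/4$ at each occurrence. As long as $|I|\le\eta/4$, \eqref{uv} gives $|u|+|v|\le C|\gamma|L^\eta$ for $L\ge1$. Then $P'=O(\gamma^2L^{-2+})$ and $LB^2=O(\gamma^2L^{-1+})$, so $I=O(\gamma)$. For small $\gamma$ these bounds therefore persist for all $L\geq1$, and $P$ has a limit $P_\infty$.

We have $\operatorname{tr}\cK=L$ and $\operatorname{tr}\cK(1-\cK)=o(L)$, so $L^{-1}\ln D\to\ln(1-\gamma)$. Thus $P_\infty=-\ln(1-\gamma)$, and
$$
2I=\sigma+O(\gamma^2L^{-1+}),\qquad \sigma=-\frac{\ln(1-\gamma)}{\pi i}.
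$$
By \eqref{uv}, $(uL^{-\sigma})'=-\sigma L^{-1-\sigma}e^{-2\pi iL}v+O(\gamma L^{-2+})$. Integrate by parts, using $v'=O(\gamma L^{-1+})$, and treat $v$ in the same way. This gives
$$
u=u_\infty L^\sigma+O(\gamma L^{-1+}),\qquad v=v_\infty L^{-\sigma}+O(\gamma L^{-1+}).
$$
The convergence is uniform, so $u_\infty$ and $v_\infty$ are analytic in $\gamma$. They are $O(\gamma)$, and $u_\infty v_\infty=\sigma^2/4$ because $UV=I^2$. For $\Lambda=\ln D-L\ln(1-\gamma)$ we obtain
\begin{align*}
\Lambda''&=-B^2=L^{-2}\Big(\frac{\sigma^2}2-u_\infty^2e^{2\pi iL}L^{2\sigma}-v_\infty^2e^{-2\pi iL}L^{-2\sigma}\Big)+O(\gamma^2L^{-3+}),\\
\Lambda'&=\int_L^\infty B^2=-\frac{\sigma^2}{2L}+O(\gamma^2L^{-2+}).
\end{align*}
For $\beta=2$ we have $\ln\varphi=\Lambda$ and $\sigma=-2\tau$, which proves the lemma in that case.

For $\beta=1$ we have $\sigma=-4\tau$. Let $T=\int_L^\infty B$. Insert $\pi^2h=-h''+4\pi iIh/L$ and integrate by parts. This gives first $\int_L^\infty h(x)x^{-2}dx=O(\gamma L^{-2+})$, and then
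$$
T=\frac{h'}{\pi^2L}+O(\gamma L^{-2+}).
$$
Next, $r_0=\exp\int_0^LB$. Since $(1,\cK1)/L\to1$ and $0\le\cK\le1$, we have $(1,(1-\gamma\cK)^{-1}1)/L\to1/(1-\gamma)$. Hence $r_0^2\to z^{-2}$, that is, $\int_0^\infty B=-if$. Therefore $D_\pm=D^{1/2}e^{\pm(if+T)/2}$, and \eqref{dets} becomes
$$
\ln\varphi=\tfrac12\Lambda+\ln\cosh(T/2)-\ln\cos(f/2).
$$
The first derivative of $\ln\cosh(T/2)$ is $O(\gamma^2L^{-2+})$. Up to $O(\gamma^2L^{-3+})$, its second derivative is
$$
\frac{B^2-B'T}4\simeq\frac{h^2-h'^2/\pi^2}{4L^2}=\frac{U^2+V^2}{2L^2}.
$$
Adding $\Lambda''/2=-(U-V)^2/2L^2$ leaves $UV/L^2=\sigma^2/4L^2+O(\gamma^2L^{-3+})$. Since $\sigma^2/4=a$, the proof is complete. $\square$

\medskip
From now on $\tau$ is real, positive and small.

\medskip\noindent{\bf Lemma 2.} {\it For $\Re\lambda\ge0$,
\begin{equation}\label{lap}
\Big|\int_0^\infty(1-e^{-\lambda L})\Big(\frac{\varphi''}{f^2}-Y_\beta\Big)dL\Big|\le C\tau\min(1,|\lambda|+\tau).
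\end{equation}
Moreover $\varphi(L)=\av{e^{2\pi iLX}}$ for a real random variable $X$. Away from $0$, $X$ has a density $\tau^2Q(x)/x^2$, where
\begin{equation}\label{Q}
|Q(x)-K_\beta(|x|)|\le C\tau\min(1,|x|+\tau).
\end{equation}}

\noindent{\it Proof.} By Lemma 1, $\varphi=AL^{-a}(1+O(\tau^2L^{-3/4}))$ for $L\ge1$, with $A=1+O(\tau^2)$ analytic. In a smaller complex disc this gives
\begin{equation}\label{phi2}
\frac{\varphi''}{f^2}=\frac{A(1+a)}{\pi^2\beta}L^{-2-a}
+\sum_\pm c_\pm e^{\pm2\pi iL}L^{-2-a\mp4\tau}+\rho(L,\tau),
\end{equation}
where $c_\pm$ and $\rho=O(L^{-5/2})$ are analytic in $\tau$. At $\tau=0$ the left side equals $Y_\beta$. Indeed $\varphi=1-f^2\Sigma^2(L)/2+O(f^3)$, and the number variance satisfies $(\Sigma^2)''=-2Y_\beta$.

Subtract the value at $\tau=0$ and use Cauchy's estimate. The difference $\varphi''/f^2-Y_\beta$ is $O(\tau)$ on $[0,1]$. For $L\ge1$ it has the form
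$$
O\big(\tau^2(1+\ln L)L^{-2}\big)+\sum_\pm e^{\pm2\pi iL}g_\pm(L)+O(\tau L^{-5/2}),
$$
with $g_\pm=O(\tau L^{-3/2})$ and $g_\pm'=O(\tau L^{-5/2})$. Its $L^1$ norm is $O(\tau)$, which proves \eqref{lap} for $|\lambda|\ge\pi$.

For $|\lambda|\le\pi$ use $|1-e^{-\lambda L}|\le\min(2,|\lambda|L)$. The first term contributes $O(\tau^2|\lambda|(1+\ln^2|\lambda|))$, which is $O(\tau(|\lambda|+\tau))$. The last term and the interval $[0,1]$ contribute $O(\tau|\lambda|)$. One integration by parts shows that $\int_1^\infty e^{(\pm2\pi i-\lambda)L}g_\pm\,dL$ is Lipschitz in $\lambda$ with constant $O(\tau)$, because $\int_1^\infty L|g_\pm'|\,dL=O(\tau)$. So the oscillating terms also contribute $O(\tau|\lambda|)$, and \eqref{lap} follows.

Extend $\varphi$ by $\varphi(-L)=\overline{\varphi(L)}$. By stationarity, $\varphi(x-y)$ is the mean of $e^{if(N(x)-x)}e^{-if(N(y)-y)}$ for $x,y\geq0$. Thus $\varphi$ is positive definite, and Bochner's theorem provides $X$. The distributional second derivative of $\varphi$ is an integrable function plus a point mass at $0$, of weight $2\Re\varphi'(0+)=-2\Re\int_0^\infty\varphi''$. Fourier inversion shows that $x^2$ times the law of $X$ has density $\tau^2Q$, where
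$$
Q(x)=2\Re\int_0^\infty(1-e^{-2\pi ixL})\frac{\varphi''}{f^2}\,dL .
$$
Now \eqref{Q} follows from \eqref{KY} and \eqref{lap}. $\square$

\medskip
We can now pass to the full ensemble.

\medskip\noindent{\it Proof of Theorem 1. Step 1: the exact formula.}
By independence, the integrand of \eqref{exact} is $\Phi(L)=\av{z^{N(L)}}$. The origin falls in a gap chosen with probability proportional to its length. Given that this gap is $s_0$, the set of $L$ with $N(L)=n\ge1$ has length $s_n$. Hence
$$
\int_0^\infty\Pr(N(L)=n)\,dL=\av{s_0s_n}\quad(n\ge1),\qquad
\int_0^\infty\Pr(N(L)=0)\,dL=\tfrac12\av{s_0^2}.
$$
At $\gamma=1$ we have $D\le e^{-L}$, and $D_+\le e^{-L/2}$ because the even part of $\cK$ has trace at least $L/2$. By \eqref{dets} at $z=0$, $\Pr(N(L)=0)\le e^{-L/2}$. So $\av{s_0^2}\le4$, and $\Gamma$ has mass at most $3$.

Let $\chi$ be smooth, even and of period one, vanishing near $0$, with Fourier coefficients $\hat\chi(n)$. Since $\sum_n\hat\chi(n)=0$,
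$$
\int\chi\,d\Gamma=\sum_{n\in\mathbb Z}\hat\chi(n)\av{s_0s_n}
=2\int_0^\infty dL\int_{-1/2}^{1/2}\chi(\tau)\Re\Phi(L)\,d\tau .
$$
It remains to check that $\int_0^\infty\Phi\,dL$ converges locally uniformly in $\tau$.
\begin{itemize}
\item If $\mu_R>0$, then $|\Phi|\le e^{-\mu_R(1-\cos f)L}$, at every frequency.
\item If there are infinitely many chaotic components, each factor has modulus at most one and is $O(L^{-2\tau^2})$ by Lemma 1. Enough factors give an integrable bound.
\item Otherwise $\Phi=e^{ifL}\psi$ with $\psi\to0$ and $\psi'=O(L^{-1-2\tau^2})$, and we integrate by parts.
\end{itemize}
This proves \eqref{exact} and the continuity of $G$.

\medskip\noindent{\it Step 2: a sum of independent variables.}
For $j\ge1$ let $X_j$ be distributed as $\mu_jX$, with $X$ from Lemma 2 for $\beta=\beta_j$. Let $X_0$ be the Cauchy variable with $\av{e^{2\pi iLX_0}}=e^{\mu_R(z-1-if)L}$ for $L\ge0$. Its centre is $\mu_R(\sin f-f)/2\pi$ and its width is $\mu_R(1-\cos f)/2\pi$. If $\mu_R=0$ it is omitted. Take all these variables independent, and put
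$$
m_0=\mu_R,\qquad m_j=\min(\mu_j,\tau),\qquad \ell=\ln(1/\tau).
$$

Define $d_j(y)=\sup_{|L|\le1/y}|1-\av{e^{2\pi iLX_j}}|$. The usual truncation inequality reads
\begin{equation}\label{trunc}
\Pr(|X_j|>y)+\frac{\av{X_j^2;|X_j|\le y}}{y^2}+\frac{|\av{X_j;|X_j|\le y}|}{y}\le Cd_j(y).
\end{equation}
To see it, average $1-\cos2\pi LX_j$ over $L$ for the first two terms, and take the imaginary part at $L=1/y$ for the third.

Each characteristic function is the mean of $e^{if\xi}$, where $\xi$ is a centred level count. It therefore differs from $1$ by at most $f^2/2$ times the number variance of the component. That variance is $\mu_R|L|$ for $j=0$, and at most $C\ln(1+\mu_j|L|)$ for $j\ge1$ \cite{mehta}. Thus
\begin{equation}\label{d}
\sum_{j\ge0}d_j(y)\le\frac{C\tau^2}y,\qquad d_j(\tau/4)\le C\tau\ell\,m_j\quad(j\geq0).
\end{equation}
By the three-series theorem $W=\sum_{j\geq0}X_j$ converges almost surely, and $\Phi(L)=e^{ifL}\av{e^{2\pi iLW}}$. By Abel summation of \eqref{exact}, $G(\tau)$ is the limit, as $\epsilon\to0$, of the law of $W$ convolved with a Cauchy kernel of width $\epsilon$ and evaluated at $-\tau$. So we must estimate the density $p_W(w)$ of $W$ for $|w+\tau|\le\tau/8$.

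Let $p_j$ be the density of $X_j$ away from $0$. Put $q_0=p_0$ and, for $j\geq1$,
$$
q_j(x)=\frac{\tau^2}{x^2}\,\mu_jK_{\beta_j}(|x|/\mu_j).
$$
From \eqref{Q} and the explicit Cauchy density,
\begin{equation}\label{pb}
p_j(x)\le Cm_j\max(1,\tau^2/x^2)\qquad(j\ge0).
\end{equation}
For $|r|\le\tau/4$, \eqref{Q} and the concavity of $K_\beta$ give
\begin{equation}\label{pj}
p_j(w-r)=q_j(w)+O\big(m_j(\tau+|r|/\tau)\big)\qquad(j\ge1).
\end{equation}
In the same range, Taylor's formula gives
\begin{equation}\label{p0}
p_0(w-r)=q_0(w)-rq_0'(w)+O(m_0r^2/\tau^2),\qquad q_0'(w)=O(m_0/\tau).
\end{equation}

\noindent{\it Step 3: the largest summand.}
Let $R_j=W-X_j$ and $Z_j=\sup_{i\ne j}|X_i|$. If $W\ne0$, then almost surely exactly one summand has the largest modulus, because $X_j\to0$ and there are no atoms away from $0$. Conditioning on the other summands, as Asmussen and Kroese \cite{ak} do for tail probabilities, we get for almost every $w$
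\begin{equation}\label{ak}
p_W(w)=\sum_{j\ge0}\big\langle p_j(w-R_j);\ |w-R_j|>Z_j\big\rangle .
\end{equation}
Set $\Delta_j=\sum_{i\ne j}d_i(\tau/4)$. By \eqref{Kprop} and \eqref{d},
\begin{equation}\label{Delta}
\Delta_0\le C\tau\ell K_C(\tau),\qquad \Delta_j\le C\tau\ell .
\end{equation}

Consider first the event $E_j=\{|R_j|\le\tau/4,\ Z_j\le\tau/4\}$, on which the constraint in \eqref{ak} holds. Let $\tilde R_j$ be the sum of the $X_i$, $i\ne j$, with $|X_i|\le\tau/4$. By \eqref{trunc},
$$
|\av{\tilde R_j}|\le C\tau\Delta_j,\qquad \av{\tilde R_j^2}\le C\tau^2\Delta_j,\qquad \Pr(Z_j>\tau/4)\le C\Delta_j.
$$
Since $R_j=\tilde R_j$ when $Z_j\le\tau/4$, the Chebyshev and Cauchy--Schwarz inequalities yield
$$
\Pr(E_j^c)\le C\Delta_j,\qquad
|\av{R_j;E_j}|\le C\tau\Delta_j,\qquad
\av{R_j^2;E_j}\le C\tau^2\Delta_j .
$$
By \eqref{p0}, the event $E_0$ contributes $q_0(w)+O(m_0\Delta_0)$ to \eqref{ak}.

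Next, \eqref{trunc} applied to $R_j$, together with \eqref{d}, gives $\Pr(|R_j|>y)\le C\tau^2/y$. Integrating over $y\le\tau/4$ we find $\av{|R_j|;E_j}\le C\tau^2\ell$. By \eqref{pj}, for $j\ge1$ the event $E_j$ contributes $q_j(w)+O(m_j\tau\ell)$.

Consider now $E_j^c$. Where $|w-R_j|>\tau/16$ we have $p_j\le Cm_j$, so this part contributes $O(m_j\Delta_j)$. Split the rest according to $y/2<|w-R_j|\le y$, with $y=2^{-n}\tau/16$ and $n\ge0$. The constraint in \eqref{ak} then forces $Z_j\le y$, while $|R_j|\ge3\tau/4$. So the sum of the $X_i$, $i\ne j$, with $|X_i|\le y$ has modulus at least $3\tau/4$.

By \eqref{trunc} and \eqref{d}, this truncated sum has mean $O(\tau^2)$ and variance $\mathsf v\le C\tau^2\min(\Delta_j,y)$. Rosenthal's inequality \cite{ros} for independent summands bounded by $y$ bounds its eighth central moment by
$$
C(\mathsf v^4+\mathsf v y^6)\le C\Delta_j\tau^5y^3 .
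$$
The event therefore has probability at most $C\Delta_j(y/\tau)^3$. On it $p_j\le Cm_j\tau^2/y^2$, by \eqref{pb}. The sum over $n$ converges and is again $O(m_j\Delta_j)$.

Adding all contributions and using \eqref{Kprop} and \eqref{Delta}, we have
$$
\Big|p_W(w)-\sum_{j\ge0}q_j(w)\Big|\le C\tau\ell K_C(\tau)
$$
for almost every $w$ with $|w+\tau|\le\tau/8$. The series $\sum_j q_j$ is continuous there. By Step 2, the same bound holds for $|G(\tau)-\sum_jq_j(-\tau)|$.

Clearly $\sum_{j\ge1}q_j(-\tau)=K_C(\tau)$. For the remaining term,
$$
q_0(-\tau)=\frac{2\mu_R(1-\cos f)}{\mu_R^2(1-\cos f)^2+\big(f-\mu_R(f-\sin f)\big)^2}.
$$
The denominator equals $2(1-\cos f)$ at $\mu_R=1$, and its derivative in $\mu_R$ is $O(f^4)$. Hence
\begin{equation}\label{q0}
q_0(-\tau)=\mu_R+O(\mu_C\tau^2)=\mu_R+O(\tau K_C(\tau)).
\end{equation}
This proves \eqref{main}.

\medskip\noindent{\it Step 4: finite $M$.}
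Let $\tau=k/M$ in \eqref{fejer}. The kernel $F_M$ has unit integral, and $F_M(t)\le\min(M,1/4Mt^2)$ for $|t|\le1/2$. A possible atom at $t=0$ does not contribute, since $F_M(\tau)=0$. The region $|t|>\tau_0$ contributes $O(1/M)$, which is $O(K(\tau)/k)$ by \eqref{Kprop}.

For $|t|\le\tau_0$ insert \eqref{main}. Replacing $K(|t|)$ by $K(\tau)$ costs at most
$$
\frac{K(\tau)}\tau\int|t|F_M(t)\,dt=O\Big(K(\tau)\frac{\ln M}k\Big).
$$
The error term of \eqref{main} contributes $O(\tau\ell K(\tau))$ from $|t|\le2\tau$. From $|t|>2\tau$ it contributes $O(K(\tau)/k)$, because $K(|t|)\le K(\tau)|t|/\tau$ there. This proves \eqref{finite}. $\square$

\medskip
If one takes $\bar s=1$, as in \cite{sal}, summation by parts leaves a boundary term $\delta_M$. Since $\Sigma^2(L)\le L$, the ergodic theorem gives $N(L)/L\to1$, so $\delta_M/M\to0$ and $\Gamma$ has no atom at $0$. Then $\av{\delta_M^2}/M=\int F_M\,d\Gamma\to G(0+)=\mu_R$. The cross term is $O(M^{-1/2})$ at fixed frequency: at each $t$ one of the two Dirichlet kernels is bounded, and the other has norm $O(M^{1/2})$ in $L^2(\Gamma)$. The limit spectrum is thus $(G+\mu_R)/4\sin^2(f/2)$. This doubles the coefficient of $1/f^2$, an effect known for uncorrelated spacings \cite{rok}, and changes neither the other singular terms nor the exponents.

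\medskip\noindent{\it Proof of Theorem 2.}
Constants may now depend on the weights. Put
$$
\psi(L)=\prod_j\varphi_j(\mu_jL),\qquad \lambda=\mu_R(1-z)-i\mu_Cf,
$$
where $\varphi_j$ is the function $\varphi$ for $\beta=\beta_j$. Two integrations by parts in \eqref{exact} give
$$
G=2\Re\Big[\frac1\lambda-\frac1{\lambda^2}\int_0^\infty(1-e^{-\lambda L})\psi''\,dL\Big].
$$
The estimates of Lemma 1 are additive over the factors. So $\psi''/f^2$ has an expansion like \eqref{phi2}, with $a$ replaced by $\kappa f^2$ and with oscillations $e^{\pm2\pi i\mu_jL}$. Its value at $\tau=0$ is $Y_C(L)=\sum_j\mu_j^2Y_{\beta_j}(\mu_jL)$, and the proof of \eqref{lap} applies to it. Since $|\lambda|\asymp f$,
$$
G=2\Re\frac1\lambda-2\Re\Big[\frac{f^2}{\lambda^2}H(\lambda)\Big]+O(f^2),\qquad
H(\lambda)=\int_0^\infty(1-e^{-\lambda L})Y_C\,dL .
$$
The first term is $q_0(-\tau)=\mu_R+O(f^2)$, by \eqref{q0}.

At large $L$, $Y_C$ equals $\kappa/L^2$, plus multiples of $e^{\pm2\pi i\mu_jL}/L^2$, plus $O(L^{-5/2})$. For small $\lambda$ with $\Re\lambda\ge0$ this implies
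$$
\frac{dH}{d\lambda}=\kappa\ln\frac1{|\lambda|}+O(1),\qquad
H(\lambda)=\kappa\lambda\ln\frac1{|\lambda|}+O(|\lambda|).
$$
Also $2\Re H(-if)=K_C(\tau)$ by \eqref{KY}, and
$$
\lambda=-if+\tfrac12\mu_Rf^2+O(f^3),\qquad -f^2/\lambda^2=1-i\mu_Rf+O(f^2).
$$
The shift from $-if$ to $\lambda$ adds $\mu_R\kappa f^2\ln(1/f)$ to $K_C$. The term $-i\mu_Rf$ adds $-2\mu_R\kappa f^2\ln(1/f)$. Everything else is $O(f^2)$, which proves \eqref{log}. The second formula follows from $K_C(\tau)=\pi\kappa f+O(f^2)$. $\square$

\medskip\noindent{\it Proof of Theorem 3.}
By Theorem 1, $S_\infty\sim K(\tau)/f^2$. By \eqref{Kprop}, $K_C(\tau)\asymp\int_0^\tau J(x)\,dx$, and this tends to zero. That settles the case $\mu_R>0$, so let $\mu_R=0$.

(a) If $J(x)\asymp x^{1-\alpha}$, integration gives $K\asymp\tau^{2-\alpha}$. Conversely, suppose that $\int_0^\tau J\asymp\tau^{2-\alpha}$. As $J$ is nonincreasing, for any $b>1$
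$$
\frac1{b\tau}\int_\tau^{b\tau}J\le J(\tau)\le\frac1\tau\int_0^\tau J .
$$
For a large fixed $b$, both sides are comparable to $\tau^{1-\alpha}$.

(b) Let $g(x)=K_\beta(x)-x\,dK_\beta/dx$, so that $0\le g(x)\le C\min(x,1)$. The derivative of $\mu K_\beta(\tau/\mu)$ in $\mu$ is $g(\tau/\mu)$. Hence
$$
K_C(\tau)=\int_0^\infty J(\mu)g(\tau/\mu)\,d\mu=\tau\int_0^\infty J(\tau/x)\,g(x)\,\frac{dx}{x^2}.
$$
Since $J(\mu)\le C\mu^{1-\alpha}$ for all $\mu$, dominated convergence gives $K_C\sim\nu\tau^{2-\alpha}\int_0^\infty g(x)x^{\alpha-3}dx$. An integration by parts identifies the last integral with $A_\beta$.

(c) For $0<t\le1$ we have $K_C(\tau)\le C\tau^{1-t}\sum_j\mu_j^{\,t}$, which gives the upper bound. Conversely, if $K_C(\tau)=O(\tau^{1-t})$, then $J(\tau)=O(\tau^{-t})$, and $\sum_j\mu_j^{\,t'}<\infty$ for all $t'>t$. This gives the lower bound. $\square$

\medskip
As an example, take $\mu_j=\mu_C\,j^{-1/(\alpha-1)}/\zeta(1/(\alpha-1))$ and a common $\beta$. For $\mu_R=0$ the whole phase space is chaotic, and yet the noise is $1/f^\alpha$, with any prescribed $\alpha$ between $1$ and $2$. The uniformity in Theorem 1 also covers a small regular fraction. The law $1/f^\alpha$ then holds for $\mu_R^{1/(2-\alpha)}\ll f\ll1$, and gives way to $1/f^2$ at lower frequencies. Superposing many scales is an old way to produce colored noise \cite{dh}, and spectra with infinitely many components were studied in \cite{mt} for integrable systems. Here the scales are the Heisenberg times of the chaotic components. At frequency $f$, those with $\mu_j<\tau$ act as Poisson levels, and their total weight is of order $\tau^{2-\alpha}$.

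With a single chaotic component there is no intermediate asymptotic exponent, but a fit can return one. The two leading terms of Theorem 2 have, on a log--log plot, the local exponent
$$
\alpha_{\rm eff}(f)=1+\frac{\mu_R}{\mu_R+f/\pi\beta},
$$
which increases with the regular fraction. The second derivative of that plot lies between $0$ and $1/4$. On a window $[f_1,f_2]$ the plot therefore stays within $\ln^2(f_2/f_1)/64$ of a straight line. This is about $0.08$ for one decade and $0.33$ for two, the range covered by the series of 256 levels in \cite{gomez}. It suggests that fits over such a range discriminate poorly between the two laws. It does not show that those data obey the PUSC.

In conclusion, the low-frequency noise of $\delta_n$ is now determined for every Berry--Robnik ensemble with GOE and GUE components. Robnik's formula is correct for one chaotic component, up to an explicit logarithm. True intermediate exponents occur, and $\alpha-1$ is then the convergence exponent of the weights of the chaotic components. The theorems take the Berry--Robnik statistics as given, and we have not derived these statistics for any billiard. Two questions remain open. Do the chaotic components of a typical Hamiltonian, or its regions separated by partial barriers, have a power-law distribution of volumes? How is \eqref{main} modified when tunneling \cite{tunnel} couples the components?

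\begin{thebibliography}{99}
\bibitem{mehta} M. L. Mehta, {\it Random Matrices}, 3rd ed. (Elsevier, Amsterdam, 2004).
\bibitem{relano} A. Rela\~no, J. M. G. G\'omez, R. A. Molina, J. Retamosa and E. Faleiro, Phys. Rev. Lett. {\bf 89}, 244102 (2002).
\bibitem{gomez} J. M. G. G\'omez, A. Rela\~no, J. Retamosa, E. Faleiro, L. Salasnich, M. Vrani\v car and M. Robnik, Phys. Rev. Lett. {\bf 94}, 084101 (2005).
\bibitem{santhanam} M. S. Santhanam and J. N. Bandyopadhyay, Phys. Rev. Lett. {\bf 95}, 114101 (2005).
\bibitem{sal} L. Salasnich, arXiv:nlin/0511004 (2005).
\bibitem{br} M. V. Berry and M. Robnik, J. Phys. A {\bf 17}, 2413 (1984).
\bibitem{faleiro} E. Faleiro, J. M. G. G\'omez, R. A. Molina, L. Mu\~noz, A. Rela\~no and J. Retamosa, Phys. Rev. Lett. {\bf 93}, 244101 (2004).
\bibitem{robnik} M. Robnik, CAMTP preprint (December 2003), as reported in \cite{gomez,sal}.
\bibitem{molina} R. A. Molina, J. Retamosa, L. Mu\~noz, A. Rela\~no and E. Faleiro, Phys. Lett. B {\bf 644}, 25 (2007).
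\bibitem{rok} R. Riser, V. Al. Osipov and E. Kanzieper, Phys. Rev. Lett. {\bf 118}, 204101 (2017); Ann. Phys. {\bf 413}, 168065 (2020).
\bibitem{rk1} R. Riser and E. Kanzieper, arXiv:2011.02210.
\bibitem{rk2} R. Riser and E. Kanzieper, arXiv:2209.04723.
\bibitem{rtk} R. Riser, P. Tian and E. Kanzieper, arXiv:2301.09441; P. Tian, R. Riser and E. Kanzieper, J. Math. Phys. {\bf 67}, 123501 (2026).
\bibitem{fw} P. J. Forrester and N. S. Witte, arXiv:2408.15571.
\bibitem{tunnel} A. Rela\~no, Phys. Rev. Lett. {\bf 100}, 224101 (2008).
\bibitem{pachon} L. A. Pach\'on, A. Rela\~no, B. Peropadre and A. Aspuru-Guzik, arXiv:1707.02474.
\bibitem{bw} E. Basor and H. Widom, J. Funct. Anal. {\bf 50}, 387 (1983).
\bibitem{tw} C. A. Tracy and H. Widom, {\it Introduction to random matrices}, Lecture Notes in Physics {\bf 424}, 103 (1993).
\bibitem{ak} S. Asmussen and D. P. Kroese, Adv. Appl. Probab. {\bf 38}, 545 (2006).
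\bibitem{ros} H. P. Rosenthal, Israel J. Math. {\bf 8}, 273 (1970).
\bibitem{dh} P. Dutta and P. M. Horn, Rev. Mod. Phys. {\bf 53}, 497 (1981).
\bibitem{mt} H. Makino and S. Tasaki, arXiv:nlin/0303046.
\end{thebibliography}

\end{document}
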